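# Interfaces in Ising spin glasses with couplings of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energy of an overlap interface in a mean field lattice of Ising spin glass cells whose couplings have a variance decaying as $r^{-D-\sigma}$. We prove that it is of order $L^{D-\min(\sigma,5/2)}$ at every temperature and field of the glassy phase. In zero field this includes interfaces between overlaps of opposite sign. For $\sigma<5/2$ we obtain the exact asymptotic cost of smooth overlap profiles.

&nbsp;

The stiffness of an ordered phase is measured by the price of making its order parameter change across a sample of side $L$. The dimension at which this price stops growing with $L$ is the usual estimate of the lower critical dimension. In a spin glass the quantity to be changed is the overlap between two copies of the same sample.

Franz, Parisi and Virasoro [1] found a price $L^{D-5/2}$. They used a scaling argument and a variational calculation in a truncated Landau theory, for short range couplings and overlaps of equal sign. They left open the case of opposite signs in zero field, which is the one relevant to Edwards-Anderson order. Their calculation has been extended to other Landau functionals [2] and is supported by simulations [3]. For Kac models, Franz and Toninelli [4] proved that the replica functional bounds the constrained free energy from one side. They evaluated it by a gradient expansion near $T_c$ and left the converse bound open. For long range couplings there is a replica calculation on a hierarchical lattice [5].

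Here we treat short and long range couplings together, without replicas or truncations. The system is a periodic lattice of $L^D$ cells of $N$ Ising spins. The variance of the couplings between cells decays as $r^{-D-\sigma}$ with $\sigma>0$, and short range counts as $\sigma=\infty$. Mean field theory is the limit $N\to\infty$ at fixed $L$, and $\delta F$ is the excess free energy in units of $NT$.

Let $u(q)$ be the distribution function of the Parisi measure and $[q_0,q_1]$ its support. The overlaps we impose lie in $\mathcal I=(q_0,q_1)$ in a field, and in $\mathcal I=(-q_1,q_1)$ in zero field. We prove two statements.

**(A)** Impose two different overlaps $p_1,p_2\in\mathcal I$ on two parallel slabs of thickness $L/4$, at distance $L/4$ from each other. There are constants $c,C>0$ such that, for large $L$,
$$
c\,L^{D-\nu}\le\delta F\le C\,L^{D-\nu},\qquad \nu=\min(\sigma,5/2).\tag{1}
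$$

**(B)** Let $\sigma<5/2$ and let $p$ be a smooth function on the unit torus $\mathbb T$ with values in $\mathcal I$. Constrain the overlap of every cell $x$ to be within $\kappa$ of $p(x/L)$. Then
$$
\lim_{\kappa\to0}\lim_{L\to\infty}\frac{\delta F}{L^{D-\sigma}}
=\frac{\beta^2w_\infty}{4}\int_{\mathbb T}d\xi\int_{\mathbb R^D}d\zeta\;
\frac{\mathcal C\big(p(\xi),p(\xi+\zeta)\big)}{|\zeta|^{D+\sigma}} .\tag{2}
$$
Here $w_\infty$ is the amplitude of the tail of the variance, and
$$
\mathcal C(a,b)=\int_a^b\!\!\int_a^b k(t,t')\,dt\,dt',\qquad
k(t,t')=\begin{cases}\min(u_>-u_<,\;u_>/2)&tt'>0,\\ \max(u_<,\;u_>/2)&tt'<0,\end{cases}\tag{3}
$$
where $u_>$ and $u_<$ are the larger and the smaller of $u(|t|)$ and $u(|t'|)$.

The interface criterion therefore gives $D_c=\min(\sigma,5/2)$, for Edwards-Anderson order as well as for replica symmetry breaking. In a Heisenberg ferromagnet a power law tail stops mattering at $\sigma=2$. Here it dominates up to $\sigma=5/2$, although for $\sigma>2$ the kernel has a finite second moment. These are theorems about mean field theory, and they do not decide which phases exist at finite $N$.

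Section 1 defines the model and collects what we need from the Parisi solution. Section 2 proves the lower bounds. Section 3 derives a general upper bound by constructing pairs of states, and section 4 evaluates it.

## 1 The model

The cells are the sites of $(\mathbb Z/L\mathbb Z)^D$. A configuration $s$ has weight $\exp(\beta H(s)+h\sum s_{xi})$, with $h\ge0$ and $H(s)=\frac12\langle s,Js\rangle$. The symmetric matrix $J$ has independent centred Gaussian entries of variance $K_{xy}/N$, doubled on the diagonal. Thus
$$
\mathbb E\,H(s)H(s')=\frac N2\langle R,KR\rangle,\qquad R_x(s,s')=\frac1N\sum_i s_{xi}s'_{xi}.
$$
We take
$$
K=(1+\mathcal L)^{-1},\qquad(\mathcal L\phi)_x=\sum_{r\in\mathbb Z^D}w(r)(\phi_x-\phi_{x+r}).
$$
The gradient term of the replica field theory is then exactly $\mathcal L$. For nearest neighbour $w$ it is the Laplacian of [1].

The weights $w\ge0$ are even and positive on nearest neighbours, and $w_{xy}$ is their periodization. For $\sigma<5/2$ we assume $w(r)\sim w_\infty|r|^{-D-\sigma}$. For $\sigma\ge5/2$ we only use $w(r)=O(|r|^{-D-5/2})$.

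The kernel $K_{xy}$ is the periodization of a probability law $K(r)$, that of a sum of a geometric number of steps distributed proportionally to $w$. If $n$ steps cover a distance $R$, one of them exceeds $R/n$. Hence
$$
\sum_{|r|>R}K(r)\le CR^{-\nu}.\tag{4}
$$
For $\sigma<5/2$ the kernels $K$ and $w$ have the same tail, in the sense that
$$
L^\sigma\sum_rK(r)\phi(r/L)\to w_\infty\int\phi(\zeta)|\zeta|^{-D-\sigma}d\zeta\tag{5}
$$
for smooth $\phi$ with compact support away from the origin. Indeed $K=1-K\mathcal L$ turns the sum into $\sum_rK(r)\sum_{r'}w(r')[\phi((r+r')/L)-\phi(r/L)]$. For $|r|$ below a small multiple of $L$, the inner sum is uniformly $O(L^{-\sigma})$ and has the right limit at fixed $r$. The other $r$ have total weight $O(L^{-\sigma})$ and an inner sum $o(1)$.

Let $Z$ be the partition function. Given a set $\mathcal S$ of overlap profiles, let $Z_{\mathcal S}$ be that of two copies whose profile is within $\gamma$ of $\mathcal S$ in the maximum norm. We define
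$$
\delta F(\mathcal S)=\lim_{\gamma\to0}\lim_{N\to\infty}\frac1N\,\mathbb E\log\frac{Z^2}{Z_{\mathcal S}} .
$$
All our statements hold whether the limits in $N$ and $L$ are read as upper or as lower limits.

We now recall the Parisi solution [6,7]. For $v:[0,1]\to[0,1]$ let $f_v(q,z)$ solve
$$
\partial_qf=-\frac{\beta^2}{2}\big(f''+v(q)f'^2\big),\qquad f(1,z)=\log2\cosh z,
$$
and put $\mathcal P[v]=f_v(0,h)-\frac{\beta^2}2\int_0^1qv(q)\,dq$. All $z$-derivatives of $f_v$ are bounded uniformly in $v$. Let $dY=\beta^2vf'\,dq+\beta\,dB$, with $Y_0=h$ and $B$ a Brownian motion. Then $m_q=f'(q,Y_q)$ is a martingale with $dm=\beta f''dB$. Writing $\Gamma_v(q)=\mathbb E\,m_q^2$, one has
$$
\frac{\delta\mathcal P}{\delta v(q)}=\frac{\beta^2}2\big(\Gamma_v(q)-q\big),\qquad
\Gamma_v'=\beta^2\,\mathbb Ef''^2,\qquad
|\Gamma'_v-\Gamma'_{\tilde v}|\le C\|v-\tilde v\|_1.\tag{6}
$$
None of this requires $v$ to be monotone. For the last bound, note that $f_v-f_{\tilde v}$ solves a linear parabolic equation with smooth bounded drift and source $\frac{\beta^2}2(v-\tilde v)f'^2$. Its $z$-derivatives are therefore $O(\|v-\tilde v\|_1)$, and Gronwall's lemma gives the same bound for the difference of the two processes $Y$.

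The Parisi function $u$ minimizes $\mathcal P$ among distribution functions. As quadratic forms, $K$ lies between the projection on constants and the identity. These two kernels describe one large SK model and $L^D$ independent ones, so Gaussian comparison [9] gives $N^{-1}\mathbb E\log Z\to L^D\mathcal P[u]$.

Lopatto [8] has proved, with and without a field, that the support of the Parisi measure is an interval $[q_0,q_1]$. The glassy phase is the region where $q_0<q_1$. For $h=0$ it is $\beta>1$, and there $q_0=0$. From now on $f$, $m$ and $\Gamma$ refer to $v=u$. Optimality gives
$$
\Gamma(q)=q\ \text{ on }[q_0,q_1],\qquad\int_{q_1}^t(\Gamma(q)-q)\,dq\le0\ \text{ for }t\ge q_1.\tag{7}
$$
Together with Itô's formula $df''=-\beta^2uf''^2dq+\beta f'''dB$, this has three consequences.

- On $(q_0,q_1)$ we have $u=\mathbb Ef'''^2/2\mathbb Ef''^3$. So $u$ has a bounded continuous derivative there, and $u(0)=0$ if $h=0$.
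- Below $q_0$ the derivative $\Gamma'$ increases to $1$, so $\Gamma(q)\ge q$.
- For $q\le q_1$ we have $\mathbb Ef''=\chi(q):=\int_q^1u$.

Let $\Sigma(m)$ be the entropy of a spin of mean $m$. Itô's formula for $f(q,Y_q)$ and for $m_qY_q$ gives
$$
\mathcal P[u]=\beta^2\int_0^{q_1}\chi\,dq+h\,\mathbb E\,m_{q_1}+\Theta,\qquad
\Theta=\mathbb E\,\Sigma(m_{q_1})+\frac{\beta^2}4(1-q_1)^2.\tag{8}
$$

Two copies with a prescribed overlap descend the tree of states together along a *trunk* and then separate into two *branches* [10]. We need a version of this picture in which the separation is blurred.

A *splitting* divides each increment $dt$ of a label $t\in[0,1]$ into three fractions $\theta^+(t),\theta^-(t),\theta^0(t)$. On these the copies move equally, oppositely and independently. One of $\theta^\pm$ must vanish identically. We encode a splitting by the function $\theta$ on $[-1,1]$ equal to $\theta^+(t)$ for $t>0$ and to $-\theta^-(-t)$ for $t<0$. Its overlap is $\int\theta$. The *sharp* splitting with overlap $a$ is $\theta=1_{[0,a]}$, or $-1_{[a,0]}$ if $a<0$.

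The sum and the difference of the two copies define two channels $c=\pm$, with variances
$$
\Phi^c(\tau)=\int_0^1\Big[2\theta^c(t)\,1\{u(t)/2\le\tau\}+\theta^0(t)\,1\{u(t)\le\tau\}\Big]dt.\tag{9}
$$
If $\Delta$ denotes the difference between two splittings, then
$$
\frac12\sum_c\iint\max(\tau,\tau')\,d\Delta\Phi^c(\tau)\,d\Delta\Phi^c(\tau')
=\iint k(t,t')\,\Delta\theta(t)\,\Delta\theta(t')\,dt\,dt'.\tag{10}
$$
To check this, observe that a unit of $\Delta\theta$ at $t>0$ puts masses $2$ at $u/2$ and $-1$ at $u$ in channel $+$, and mass $-1$ at $u$ in channel $-$. For $t<0$ the channels are exchanged and the signs reversed. Pairing two units gives $u_>-\max(u_<,u_>/2)$ for equal signs and $\max(u_<,u_>/2)$ for opposite signs. This is (3).

The kernel $k$ is nonnegative. On $\mathcal I^2$ it is Lipschitz and vanishes exactly on the diagonal. Hence $0<\mathcal C(a,b)\le C|a-b|^3$ for $a\ne b$ in $\mathcal I$.

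## 2 An interpolation argument

Fix any attainable profile $p$, let $Z_p$ be the corresponding sum over pairs, and put $\pi=Kp$. In each cell choose a splitting with overlap $\pi_x$. We require it to be *ordered*: $u(t)/2\le u(t')$ whenever $t$ carries some trunk and $t'$ some branch.

We use the two-copy interpolation of Guerra and Talagrand [6], as was done in [4]. Take a Ruelle cascade whose branching parameter $\tau$ is uniform on $[0,1]$, approximated as usual by finite cascades. Let the two copies of each spin in cell $x$ feel cascade fields whose $2\times2$ covariance $\rho_x(\tau)$ has eigenvalues $\Phi_x^\pm(\tau)$ on the vectors $(1,\pm1)$. Interpolate from these fields to $H(s^1)+H(s^2)$ at fixed profile $p$.

The derivative of $N^{-1}\mathbb E\log$ of the partition sum is $\beta^2/2$ times the diagonal average minus the two-sample average of
$$
\sum_{i,j=1}^2\Big[\tfrac12\langle R^{ij},KR^{ij}\rangle-\langle R^{ij},\rho^{ij}\rangle\Big].
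$$
This quantity is at least $-\frac12\sum\langle\rho^{ij},K^{-1}\rho^{ij}\rangle$. In the diagonal term there is equality, because $\rho^{ij}(1)=KR^{ij}$. Dropping the constraint at the decoupled end, we get
$$
\frac1N\mathbb E\log Z_p\le\sum_x\psi_x-\frac{\beta^2}4\sum_c\Big[\langle\Phi^c(1),K^{-1}\Phi^c(1)\rangle-\int_0^1\langle\Phi^c,K^{-1}\Phi^c\rangle\,d\tau\Big],\tag{11}
$$
where $\psi_x$ is the cascade average of the log-partition function of one pair of spins.

In an ordered splitting the two fields are equal or opposite until their variance $q$ reaches $|\pi_x|$. Their increments are independent afterwards. Call the cascade parameter $v_x(q)/2$ in the first stage and $v_x(q)$ in the second. The cascade recursion factorizes in the second stage, and the Cauchy-Schwarz inequality bounds each step of the first. Hence $\psi_x\le2f_{v_x}(0,h)$.

Now write $K^{-1}=1+\mathcal L$ in (11) and use $\Phi(1)^2-\int_0^1\Phi^2=\iint\max(\tau,\tau')\,d\Phi\,d\Phi$. The identity contributes $-\beta^2\int qv_x\,dq$ in each cell, and the contribution of $\mathcal L$ is given by (10). Therefore
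$$
\frac1N\mathbb E\log Z_p\le2\sum_x\mathcal P[v_x]-\frac{\beta^2}4\sum_{x,y}w_{xy}\iint k\,(\theta_x-\theta_y)(\theta_x-\theta_y).\tag{12}
$$
There are at most $(N+1)^{L^D}$ profiles. By Gaussian concentration it is enough to bound (12) uniformly over those that enter $Z_{\mathcal S}$.

Sharp splittings are ordered and have $v_x=u$. Every profile therefore costs at least
$$
\frac{\beta^2}4\sum_{x,y}w_{xy}\,\mathcal C(\pi_x,\pi_y).\tag{13}
$$
In (B) we have $|\pi_x-p(x/L)|\le\kappa+o(1)$ by (4). Keep in (13) only the bonds of length between $\eta L$ and $L/\eta$. Letting $L\to\infty$, $\kappa\to0$ and $\eta\to0$ in this order gives the lower bound in (2).

In (A), $\pi$ is close to $p_1$ and $p_2$ in the middle halves of the two slabs. The bonds joining these regions have total weight at least $cL^{D-\sigma}$. This proves the lower bound in (1) for $\sigma<5/2$.

For $\sigma\ge5/2$ we blur the splittings. Choose a closed interval $I\subset(q_0,q_1)$, lying strictly between $p_1$ and $p_2$, on which $u'$ is bounded below. It exists because $u$ is $C^1$ and strictly increasing; at $h=0$ we first reverse one copy if necessary.

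Divide $I$ into pieces of length $\epsilon$. If $\pi_x$ lies in the piece $[t_j,t_j+\epsilon]$, take $\theta^+_x$ equal to $1$ below the piece, to $(\pi_x-t_j)/\epsilon$ on it, and to $0$ above it. If $\pi_x\notin I$, take the sharp splitting. For small $\epsilon$ these splittings are ordered.

The function $v_x-u$ is supported on one piece, is $O(\epsilon)$, and has integral zero. Its primitive $\Omega$ is thus $O(\epsilon^2)$ and is supported on the same piece, where $\Gamma'=1$. Integrating (6) by parts,
$$
\mathcal P[v_x]-\mathcal P[u]=-\frac{\beta^2}2\int_0^1d\lambda\int\Omega(q)\big(\Gamma'_{u+\lambda(v_x-u)}(q)-1\big)dq\le C\epsilon^5.\tag{14}
$$

In the bond term $\theta_x-\theta_y$ has constant sign, so we may restrict the integral to $I^2$, where $k\ge c|t-t'|$. The difference is constant on each piece, and the mean of $|t-t'|$ over two pieces is at least $\epsilon/3$. The double integral is therefore at least $c\epsilon(\hat\pi_x-\hat\pi_y)^2$, where $\hat\pi$ is the point of $I$ nearest to $\pi$.

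Along each of the $L^{D-1}$ lines normal to the slabs, $\hat\pi$ crosses the whole of $I$. The Cauchy-Schwarz inequality gives
$$
\delta F\ge c\,\epsilon\,|I|^2L^{D-2}-C\epsilon^5L^D.\tag{15}
$$
Taking for $\epsilon$ a small multiple of $L^{-1/2}$ we obtain $\delta F\ge cL^{D-5/2}$. By (4), this argument only needs slabs of a large fixed thickness, as in the boundary conditions of [1].

## 3 A variational construction

To bound $\delta F$ from above we exhibit two good states with the required overlaps. We build their magnetizations in small orthogonal steps, following Subag and Montanari [11]. Branching versions of the method appear in [12], and Huang and Sellke [13] let the species of a spherical model advance at different speeds. We also let the copies separate at a different level in each cell, and we let a cell store the fields it receives. In this section $L$ is fixed and constants may depend on it.

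Let $p$ be a profile with values in $\mathcal I$. A *programme* gives each cell a level $q_x(\tau)$, continuous and nondecreasing from $q_0$ to $q_1$ as a common time $\tau$ runs over an interval. The channel variances are
$$
\Phi_x^\pm=q_x\pm\operatorname{sgn}(p_x)\min(q_x,|p_x|).
$$
The programme also specifies the variance $A^c_x(\tau)$ of the field consumed up to time $\tau$. This function is nondecreasing, initially equal to $\Phi_x^c$, and absolutely continuous with respect to $\Phi^c_x$. A cell cannot consume more than it has received:
$$
A_x^c(\tau)\le(K\Phi^c)_x(\tau).\tag{16}
$$
We shall show that every programme gives the bound
$$
\delta F(\{p\})\le\mathcal D:=\beta^2\sum_{x,c}\int\chi(q_x)\Big(1-\sqrt{dA_x^c/d\Phi_x^c}\Big)\,d\Phi_x^c.\tag{17}
$$

*The law of one spin.* In cell $x$ take independent Brownian motions $W^\pm$. Define $B^c$ by
$$
dB^c=\sqrt{d\Phi^c/dA^c}\;dW^c(A^c(\tau)),
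$$
using independent noise of variance $d\Phi^c$ where $dA^c/d\Phi^c=0$. The processes $B^{1,2}=(B^+\pm B^-)/\sqrt2$ are Brownian motions in the level $q_x$. They are equal or opposite below $|p_x|$ and have independent increments above. If $h>0$ we prefix a stage $0\le q\le q_0$, common to all cells, with $A^+=2q$ and $B^1=B^2=W^+(2q)/\sqrt2$.

Let $m^{1,2}$ be the Parisi martingales driven by $B^{1,2}$, and put $M^\pm=(m^1\pm m^2)/\sqrt2$. By (7), $M^+$ and $M^-$ are orthogonal martingales with second moments $\Phi^\pm$. In the prefixed stage we define $\Phi^+=2\Gamma(q)$, and (16) still holds because $\Gamma(q)\ge q$. At the final time $m^1$ and $m^2$ have the law of $m_{q_1}$, and $\mathbb E\,m^1m^2=p_x$.

The coefficient of $dB^c$ in $dM^c$ is $\beta(f_1''+f_2'')/2$, whose mean is $\beta\chi$. Since $d\Phi^++d\Phi^-=2dq$, at the final time
$$
\beta\sum_{x,c}\mathbb E\big[M_x^c\,W_x^c(A_x^c)\big]=2L^D\beta^2\int_0^{q_1}\chi\,dq-\mathcal D.\tag{18}
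$$

*The energy.* Fix $\eta>0$. Choose times $\tau_1<\tau_2<\cdots$, from the start to the end, between which every $\Phi$ grows by at most $\eta$. Let $V_0^c$ be $\sqrt\eta$ times an independent random sign, $V_1^c=M^c(\tau_1)$, and $V_j^c=M^c(\tau_j)-M^c(\tau_{j-1})$. These variables are bounded and mutually orthogonal.

Let $G_0^c,G_1^c,\dots$ be consecutive increments of $W_x^c$, with variances $\sum_yK_{xy}\mathbb E(V^c_{j,y})^2$. By (16) the increments before $G^c_j$ reach at least as far as $A^c(\tau_j)$. Hence $V_j^\pm$ is a function of the earlier $G$'s and of auxiliary randomness independent of all the $G$'s, which includes the Brownian bridges.

List the pairs $(j,c)$ in order of increasing $j$ with a single index $l$. We now produce vectors $\mathbf v_l,\mathbf g_l$ whose coordinates are independent copies of these variables, by Gaussian conditioning [14]. Let $\Pi_l$ project on the orthogonal complement of all the cell restrictions of $\mathbf v_0,\dots,\mathbf v_l$, and put $\bar{\mathbf v}_l=\Pi_{l-1}\mathbf v_l$.

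Before step $l$ we have revealed $J$ only on the range of $1-\Pi_{l-1}$. The law of $J$ is invariant under rotations within cells, so $\Pi_{l-1}J\Pi_{l-1}$ is conditionally distributed as for a fresh matrix. Consequently
$$
\Pi_lJ\bar{\mathbf v}_l=\Pi_l\mathbf g'_l ,
$$
where $\mathbf g'_l$ has conditionally independent Gaussian coordinates of variance $\sum_yK_{xy}|\bar{\mathbf v}_{l,y}|^2/N$. Its finitely many missing components are supplied by independent noise. We rescale $\mathbf g_l'$ in each cell to the prescribed variance and call the result $\mathbf g_l$. It is independent of the past, and we use it to compute the later $\mathbf v$'s.

By the law of large numbers and orthogonality, $|\bar{\mathbf v}_l-\mathbf v_l|$ and $|\mathbf g'_l-\mathbf g_l|$ are $o(\sqrt N)$. Thus $\langle\bar{\mathbf v}_{l'},J\bar{\mathbf v}_l\rangle=\langle\mathbf v_{l'},\mathbf g_l\rangle+o(N)$ for $l'>l$, while $\langle\bar{\mathbf v}_l,J\bar{\mathbf v}_l\rangle=O(\sqrt N)$. In probability,
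$$
\frac1NH\Big(\sum_j\mathbf v_j^c\Big)\to\sum_x\sum_{j<j'}\mathbb E\,V^c_{j',x}G^c_{j,x}=\sum_x\mathbb E\big[M^c_x\,W^c_x(A^c_x)\big].
$$
Since $\|J\|=O(1)$, removing $\mathbf v_0^c$ changes the left side by $O(\sqrt\eta)$. The remaining sums $\mathbf M^\pm$ define $\mathbf m^{1,2}=(\mathbf M^+\pm\mathbf M^-)/\sqrt2$. As $H$ is quadratic, $\beta[H(\mathbf m^1)+H(\mathbf m^2)]/N$ equals (18) up to $O(\sqrt\eta)+o(1)$. Moreover $R_x(\mathbf m^1,\mathbf m^2)\to p_x$.

*The thermal fluctuations.* Given $\mathbf m$, consider the $n$-tuples of configurations such that, in every cell, the overlaps of distinct members with each other and of each member with $\mathbf m$ are within $\delta$ of $R_x(\mathbf m,\mathbf m)$. Define
$$
T_K(\mathbf m)=\frac1{nN}\log\sum_{\text{tuples}}\exp\beta\sum_{i=1}^n\big[H(s^i)-H(\mathbf m)\big].
$$
For a single SK cell we use Theorem 1 of Chen, Panchenko and Subag [15]. Given $\gamma>0$, for all small $\delta$ and large $n$, and with probability tending to one as $N\to\infty$, this quantity is within $\gamma$ of
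$$
\mathrm{TAP}(\mu)=\inf_v\Big\{\int\inf_z\big[f_v(q,z)-az\big]\,\mu(da)-\frac{\beta^2}2\int_q^1tv(t)\,dt\Big\},\tag{19}
$$
simultaneously for all $\mathbf m$. Here $\mu$ is the empirical law of $\mathbf m$, $q$ is its second moment, and $v$ runs over distribution functions. The functional is continuous in $\mu$.

For the law of $m_{q_1}$ the value of (19) is $\Theta$. To see this, use the martingale $m$ as a control in the variational representation of $f_v$ [7], together with $\log2\cosh y\ge\Sigma(m_1)+m_1y$. This gives
$$
f_v(q_1,z)-az\ge\mathbb E\Big[\Sigma(m_1)+\beta m_1(B_1-B_{q_1})+\frac{\beta^2}2\int_{q_1}^1v\,m_q^2\,dq\;\Big|\;m_{q_1}=a\Big],
$$
with equality for $v=1$ and $\tanh z=a$. The braces in (19) equal $\Theta$ at $v=1$. For other $v$ they exceed $\Theta$ by at least $\frac{\beta^2}2\int_{q_1}^1(v-1)(\Gamma-q)\,dq$, which is nonnegative by (7).

To pass to the lattice, round the coordinates of $\mathbf m^{1,2}$ to a finite grid, so fine that energies per spin, overlaps and (19) change by at most $\gamma$. The rounded coordinates have the same law in all cells. Let $q'$ be its second moment. For a deterministic $\mathbf m$ whose self-overlaps are all within $\delta$ of $q'$, the sums $\sum_i[H(s^i)-H(\mathbf m)]$ of two tuples have covariance
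$$
\frac N2\sum_{i,j}\Big[\langle R(s^i,s'^j),KR(s^i,s'^j)\rangle-L^Dq'^2+O(\delta)\Big].
$$
Replacing $K$ by $1$ does not decrease the quadratic form, and leaves it unchanged on constant profiles. Within a single tuple all profiles are constant up to $O(\delta)$. Gaussian interpolation therefore gives $\mathbb E\,T_K\ge\mathbb E\,T_1-O(n\delta)$, and $T_1$ is a sum over independent SK cells.

The same covariance shows that $T_K$ has Gaussian tails with variance $O((1/n+\delta)/N)$. There are only $e^{CN}$ grid vectors. Taking first $n$ large and then $\delta\ll1/n$, a union bound gives, with high probability,
$$
T_K(\mathbf m^{1,2})\ge L^D\Theta-O(\gamma).\tag{20}
$$

It remains to fix the overlaps. Take $2L^D$ vectors $e$, each supported in one cell and of norm at most $\sqrt N$. They may depend on $J$. Call $s$ *good* if $|\langle s-\mathbf m,e\rangle|\le\gamma N$ for all of them.

In each cell the vectors $s^i-\mathbf m$ of a tuple have scalar products at most $3\delta N$. By Bessel's inequality at most $n_0=O(\gamma^{-2})$ members of a tuple are not good. If $Z'$ is the sum of $e^{\beta[H(s)-H(\mathbf m)]}$ over good $s$, it follows that
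$$
e^{nNT_K}\le2^n\,e^{CNn_0}\,Z'^{\,n-n_0}.
$$
For large $n$, the bound (20) thus holds for $N^{-1}\log Z'$ as well, uniformly in the vectors $e$.

Apply this to $s^1$ around $\mathbf m^1$, taking for $e$ the cell restrictions of $\mathbf m^2$ and of the constant vector. For each good $s^1$ apply it to $s^2$ around $\mathbf m^2$, with $s^1$ in place of $\mathbf m^2$. The resulting pairs have overlaps $p_x+O(\gamma)$ and magnetizations $\mathbb E\,m_{q_1}+O(\gamma)$. Adding (18) and (20) and using (8), their total weight is at least
$$
\exp N\big[2L^D\mathcal P[u]-\mathcal D-O(\gamma+\sqrt\eta)\big]
$$
with high probability. Gaussian concentration transfers the bound to the mean of the logarithm. Letting $\gamma,\eta\to0$ proves (17).

## 4 The cost of a smooth profile

Let $a$ be a smooth function on $\mathbb T$ with values in a compact part of $\mathcal I$, and put $a_x=a(x/L)$. Constants are now independent of $L$, and depend on $a$ only through that compact set and bounds on three derivatives. Set
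$$
\epsilon=L^{-1/2},\qquad\ell=\epsilon L .
$$
Choose a smooth nondecreasing function $\alpha(z)$, equal to $0$ for $z\le0$, with $\alpha(z)+\alpha(2-z)=\pi/2$. We use the splittings
$$
\theta_a^\pm(t)=\sin^2\alpha\Big(\frac{\pm a-t}\epsilon\Big),\qquad\theta_a^0=1-\theta_a^+-\theta_a^-,\qquad0\le t\le q_1.
$$
Trunk and branch coexist only in the window $|a|-2\epsilon\le t\le|a|$. The resulting overlap is within $2\epsilon$ of $a$. It equals $a-\epsilon\operatorname{sgn}a$ if $|a|\ge2\epsilon$ or $a=0$.

Extend $u$ from $(q_0,q_1)$ to a strictly increasing Lipschitz function $\bar u$ on the real line. For labels $t\ge q_0$, execute the trunk fraction at time $\bar u(t-2\epsilon)/2$ and the branch fraction at time $\bar u(t)$. In every cell the trunk is then finished before the branches start. This defines the levels $q_x(\tau)$.

When fraction $j\in\{+,-,0\}$ of a label is executed, cell $x$ receives field at the rate $(K\theta^j)_x$. We shall write
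$$
(K\theta^j)_x=\theta^j_x+b_1+b_2,\qquad b_1\ge-\theta_x^j,\quad b_2\ge0,\tag{21}
$$
with $b_1=0$ wherever $\theta^j_x=0$. As in (9), trunk rates count twice in their channel and branch rates once in each channel. Let $U$ bound $\sum_j\int b_1^2/\theta^j\,dt$ and let $S$ bound $2\sum_j\int b_2\,dt$, in all cells.

The part $\theta^j_x+b_1$ is consumed at once. The part $b_2$ is stored, and is consumed uniformly while $\Phi_x^c$ grows by a further $\sqrt S$. There is room for this when $S$ is small, because all cells agree on labels above $\max|a|<q_1$. This defines $A_x^c$, and (16) holds.

Let $\chi_x^c(\tau)$ be the value of $\chi$ at the level where $\Phi^c_x$ next grows. It is $\chi(q_x)$ in the trunk channel and $\chi(\max(q_x,|p_x|))$ in the other. In (17) put $dA/d\Phi=1+z$ and use $1-\sqrt{1+z}\le-z/2+z^2/2$.

The stored field contributes at most $\sqrt S$ to $z$, with integral at most $S$. Since $|\chi'|\le1$, its delay changes the linear term by at most $S^{3/2}$. Without the delay the linear term is $\frac{\beta^2}2\sum_{x,c}\int\chi_x^c\,d((1-K)\Phi^c)_x$. Symmetrizing it, we find
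$$
\mathcal D\le\frac{\beta^2}4\sum_{x,y}K_{xy}\,\mathcal G(a_x,a_y)+CL^D\big(U+S^{3/2}\big),\tag{22}
$$
where
$$
\mathcal G(a,b)=\sum_c\int(\chi^c_a-\chi^c_b)\,d(\Phi^c_a-\Phi^c_b).
$$

We first show that
$$
\mathcal G(a,b)\le\mathcal C(a,b)+C\epsilon(a-b)^2.\tag{23}
$$
The fractions of label $t$ are executed at the levels $Q_a^\pm(t)=\int_0^t\theta_a^\pm$ and $Q_a^0(t)=t+\int_t^{q_1}(1-\theta_a^0)$. From $\chi'=-u$ we get
$$
\chi_a^c(\tau)=\chi(q_1)+\int_{\tau'>\tau}\tau'\,d\Phi_a^c(\tau')+e_a^c(\tau),
$$
$$
e_a^c(\tau)=\int\theta_a^c\big[\bar u(Q_a^c)-\bar u(t-2\epsilon)\big]dt+\int\theta_a^0\big[\bar u(Q_a^0)-\bar u(t)\big]dt .
$$
The last two integrals run over the labels executed after $\tau$, and these sets do not depend on $a$.

Both $\partial_a\theta^j$ and $\theta^j\partial_aQ^j$ vanish outside the window. Inside it they are $O(1/\epsilon)$ and $O(1)$, and the square brackets are $O(\epsilon)$. Hence $|e_a^c-e_b^c|\le C\epsilon|a-b|$. The total variation of $\Phi_a^c-\Phi^c_b$ is $O(|a-b|)$, so $e$ contributes $O(\epsilon(a-b)^2)$ to $\mathcal G$.

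What remains is the left side of (10) with the trunk times shifted by $O(\epsilon)$. Undoing the shift costs another $O(\epsilon(a-b)^2)$. Finally, $\partial_a\theta_a$ is nonnegative, has integral at most one, and is supported within $2\epsilon$ of $a$. Since $k$ is nonnegative and Lipschitz, the right side of (10) is at most $\int_a^b\!\int_a^b(k+C\epsilon)$. This proves (23).

We now choose the decomposition (21). Fix $x$, $j$ and $t$, and put $d=\big|t-|a_x|\big|$.

If $d>4\epsilon$, then $\theta^j$ is identically $0$ or $1$ within a distance $cLd$ of $x$. By (4), $|K\theta^j-\theta^j|\le C(Ld)^{-\nu}$. We assign this difference to $b_1$ if $\theta^j_x=1$ and to $b_2$ otherwise.

If $d\le4\epsilon$, write $\theta^j=\phi^2$. As a function of position, $\phi\ge0$ has derivatives of order $n\le3$ bounded by $C\ell^{-n}$. Nonnegativity implies $|\nabla\phi|^2\le C\ell^{-2}\phi$, and so $|\nabla^2\phi^2|\le C\ell^{-2}\phi$. Put $\omega=\sum_rK(r)\min(|r|^2/\ell^2,1)$. Since $K$ is even, Taylor's formula and (4) give
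$$
-C\omega\phi\le2\phi\,(K\phi-\phi)\le K\phi^2-\phi^2\le C\omega\phi+C\ell^{-\nu}.
$$
We take $b_1=\min(K\phi^2-\phi^2,\,C\omega\phi)$. Then $b_1^2/\theta^j\le C\omega^2$ and $b_2\le C\ell^{-\nu}$.

Integrating over $t$, we may take
$$
U=C\epsilon\omega^2+C\int_\epsilon^1(Ls)^{-2\nu}ds,\qquad S=C\epsilon\ell^{-\nu}+C\int_\epsilon^1(Ls)^{-\nu}ds .
$$
By (4), $\omega=O(\ell^{-2})$ for $\nu>2$ and $\omega=O(\ell^{-\nu}\log\ell)$ for $\nu\le2$. Hence $U=O(L^{-5/2})+o(L^{-\nu})$. The error in (23), summed against $K$, obeys the same estimate per cell. Moreover
$$
S\le C\log L\;\max\big(L^{-\nu},L^{-(1+\nu)/2}\big),
$$
so that $S^{3/2}=o(L^{-\nu})$ because $\nu<3$. Equations (17) and (22) now give
$$
\delta F\le\frac{\beta^2}4\sum_{x,y}K_{xy}\,\mathcal C(a_x,a_y)+O(L^{D-5/2})+o(L^{D-\nu}).\tag{24}
$$

Since $\mathcal C(a_x,a_{x+r})\le C\min(|r|^3/L^3,1)$, the sum is $O(L^{D-\nu})$ by (4). Choose $a$ equal to $p_i+\epsilon\operatorname{sgn}p_i$ on the two slabs, with a fixed smooth interpolating shape between them. The overlaps on the slabs are then exactly $p_1$ and $p_2$. This completes the proof of (A).

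For (B) take $a=p$. Bonds shorter than $\eta L$ or longer than $L/\eta$ contribute at most $C(\eta^{3-\sigma}+\eta^\sigma)L^{D-\sigma}$ to the sum in (24). The others are evaluated by (5). Letting $\eta\to0$ gives the right side of (2), and both error terms in (24) are negligible for $\sigma<5/2$. This completes the proof of (B).

## 5 Conclusions

An overlap interface pays two prices. Each bond pays $\mathcal C$, which is cubic in the difference of the overlaps at its ends, and the long bonds add up to $L^{D-\sigma}$. The separation of the two copies must also be spread over a range $\epsilon$ of levels. This costs $\epsilon L^{-2}+\epsilon^{-3}L^{-4}$ per cell, or $L^{-5/2}$ at best. No term of order $L^{-2}$ survives, and this is why the crossover occurs at $\sigma=5/2$. Passing through zero overlap changes neither exponent, which answers within mean field theory the question on opposite signs raised in [1].

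For $0<a<b$ with $u(b)\le2u(a)$, formula (3) reduces to
$$
\mathcal C(a,b)=2\int_a^b(q-a)(b-q)\,du(q).
$$
Up to normalization this is the expression found with replicas on the hierarchical lattice [5]. For more distant overlaps of equal sign the true cost is smaller, because some cells start their branches while others are still building the trunk.

We have not determined the amplitude for $\sigma\ge5/2$, nor treated overlaps at the ends of $\mathcal I$. The main open problem is the one already stressed in [1]: whether fluctuations at finite $N$ preserve these exponents. Equation (2) offers a new test of this, since it predicts the cost of a whole profile from the function $u(q)$ with no free parameter.
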